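\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title[Signs of Welschinger invariants]{Signs of Welschinger invariants of the blown-up plane, and Kepler's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sign and the size of the Welschinger invariants of $\C P^2$ blown up at one point, for all large classes in an open subcone of the ample cone, and for every number of pairs of conjugate points with at most one exception. These invariants are positive up to a threshold and alternate beyond it, as Brugall\'e observed experimentally for $\C P^2$. The proof degenerates Solomon's relations to Kepler's equation.
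\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the following question: ``What happens to the Welschinger invariant of a given class when the real points of the configuration are replaced, two at a time, by pairs of conjugate points?'' The invariant is a signed count, so it guarantees the existence of real rational curves only to the extent that cancellations are under control.

Itenberg, Kharlamov and Shustin conjectured that on a toric Del Pezzo surface with its tautological real structure, the invariant is non-negative and decreases with the number $s$ of pairs \cite[Conjecture 6]{IKS}. This is false: the invariant of $\C P^2$ in degree $7$ with ten pairs is $-14336$, see \cite{Wel2,ABL}. On the basis of numerical experiments, Brugall\'e proposed another picture for $\C P^2$ \cite[Section 8.3]{Br}. As $s$ grows, the invariants should stay positive until some unexplained threshold, and alternate in sign afterwards.

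We prove that this picture is correct on an open cone of classes of the surface $X_1$ obtained by blowing up $\C P^2$ at a real point, and we compute the threshold. Concretely, consider rational plane curves of degree $d$ with a fixed real point of multiplicity $d-b$, passing through $r$ real points and $s$ pairs. Suppose that $b$ and $d/b$ exceed an absolute constant. Theorem \ref{thm:main} provides an integer $r_0$, close to $0.0725\,b$, such that the invariant is positive for $r>r_0$ and has the sign of $(-1)^{d+s}$ for $r<r_0$. It also gives the absolute value of the invariant, up to a factor $e^{O(b)}$, for every $r\ne r_0$. The original case of $\C P^2$ corresponds to $b=d$. It lies outside our cone and is not settled here.

The text is organized as follows. The rest of the introduction describes the method and earlier work. Section \ref{sec:enum} introduces the generating series, and the main result is stated in Section \ref{sec:signs}. The degeneration to Kepler's equation is carried out in Section \ref{sec:deg}, and this equation is studied in Section \ref{sec:kepler}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:concl} contains some comments.

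\subsection{Kepler's equation and its relation to signs}
We project $X_1$ to $\C P^1$ from the blown-up point, so that $b$ is the degree of the curves over the base. When the number of pairs is much larger than $b$, a rescaling of the generating series of Welschinger invariants converges to the function $\zeta-x$ of $(x,\chi)$ defined by
\begin{equation}\label{eq:kepler}
x=\zeta-\alpha\cosh\zeta,\qquad \chi=\alpha e^{\alpha^2/2}.
\end{equation}
The variable $x$ records real points, and $\chi$ records $b$. The first equation is Kepler's equation after a complex change of variables. The second one comes from complex curves.

Two saddle points compete in the extraction of a coefficient. The first has real coordinates and contributes positively. The second has imaginary coordinates, and contributes with the sign $(-1)^{d+s}$. The threshold is the place where they exchange dominance. At this place the real saddle lies outside the domain of convergence of the series, and the imaginary one lies on a second sheet. A limit taken coefficient by coefficient is therefore not enough. We prove instead that the generating series has a parametrization which converges to \eqref{eq:kepler} on every compact set of the $(\alpha,\zeta)$-plane.

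\subsection{Related works}
Positivity and logarithmic asymptotics for real points on toric Del Pezzo surfaces are due to Itenberg, Kharlamov and Shustin \cite{IKS}. On $X_1$ they also proved positivity for $s\le2$. At the other end, Welschinger \cite{Wel2} found the sign for $r\le1$ when the real part is a sphere, a torus or, under a restriction, a projective plane. Further cases appear in \cite{Br}. The real part of $X_1$ is a Klein bottle. Certain sums of Welschinger invariants of conic bundles are studied in \cite{FK}.

Our geometric input is the real WDVV equation, discovered by Solomon (see \cite{HS}) and proved by Chen \cite{Ch}. The linear system that we derive from it is Dubrovin's system of periods \cite{Du}. The link between open WDVV equations and superpotentials, or inverse periods, is known, see \cite{BB,Al,AL}. The use of singularities of WDVV equations to obtain asymptotics goes back to Di Francesco and Itzykson \cite{DI}, see also \cite{GTX}.

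\subsection{Conventions and notations}
The coefficient of $x^r$ in a series $f$ is denoted by $[x^r]f$. Subscripts which are variables or cohomology classes denote derivatives. In estimates, $c$ and $C$ are positive constants which may change from line to line. We use the saddle point method and the asymptotics at a square root singularity in their standard uniform versions, see \cite{FS}.

\section{Enumeration of curves}\label{sec:enum}

\subsection{Invariants of $X_1$}
Let $E$ be the exceptional class of $X_1$, let $F$ be the class of a fiber of $X_1\to\C P^1$, and set $G=E+F/2$. Then $F^2=G^2=0$, $F\cdot G=1$ and $c_1(X_1)=2F+2G$. A plane curve of degree $d$ with multiplicity $d-b$ at the blown-up point has class
$$dF+bE=aF+bG,\qquad a=d-b/2 .$$
Let $N(d,b)$ be the number of rational curves in this class through $2d+b-1$ generic points. Given $r+2s=2d+b-1$, choose a generic configuration of $r$ real points and $s$ pairs of conjugate points. The Welschinger invariant $W(d,b;s)$ counts the real rational curves in the class through this configuration, each with the sign given by the parity of its number of solitary nodes. It does not depend on the configuration \cite{Wel1}.

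Let $t_0,t_1,t_2,t_3$ be the coordinates on $H^*(X_1;\C)$ in the basis $\un,F,G,P$, where $P$ is the class of a point. Set $Q=e^{t_1/2}$, $V=e^{t_2/2}$, $t=-t_3/2$, and
$$\Phi=\sum N(d,b)\,Q^{2b}V^{2a}\frac{t_3^{2d+b-1}}{(2d+b-1)!},\qquad
\Omega=\sum W(d,b;s)\,Q^bV^a\frac{x^r}{r!}\frac{t^s}{s!}.$$
The curves with $b\le1$ are fibers and graphs of rational functions, so
$$\Phi=V^2t_3+Q^2V^{-1}\cosh(Vt_3)+O(Q^4),\qquad
\Omega=Vx+QV^{-1/2}e^{Vt}\cosh(V^{1/2}x)+O(Q^2).$$
For fixed $b$, the number $N(d,b)$ grows at most exponentially with $d$. Indeed, a floor diagram \cite{BM} has $b$ floors and $b-1$ bounded edges of weight at most $d$, and each marked point has a bounded number of possible positions. Hence the coefficient of each power of $Q$ in $\Phi$ and $\Omega$ is entire in $(x,t)$. The series $\Omega$ is homogeneous of degree $1/2$ if $Q,V,x,t$ have degrees $1,1,-1/2,-1$. It is odd in $(x,Q)$.

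\subsection{Solomon's relation}
Let $*$ be the quantum product defined by $\Phi$. Let $U$ be the operator of multiplication by the Euler field $2F+2G+2tP$. Let $m$ be the operator with eigenvalues $-1,0,0,1$ on $\un,F,G,P$. By homogeneity,
\begin{equation}\label{eq:lax}
\partial_FU=(F*)+[F*,m].
\end{equation}
Set $\mathcal O=t_0x-2\Omega$, $\lambda=\mathcal O_x$, $\mu=\Omega_x$ and $\Psi=Q\partial_Q\Omega=-\mathcal O_F$. After differentiating, we always set $t_0=0$ and $V=1$.

\begin{thm}[Solomon, Chen \cite{Ch}]
For all $u,u'\in H^2(X_1;\C)$, one has
\begin{equation}\label{eq:sol}
\lambda_{u*u'}+\mathcal O_{uu'}\lambda_x-\lambda_u\lambda_{u'}=0 .
\end{equation}
\end{thm}
This is relation (SWDVV1) of \cite[Theorem 1]{CZ}, written for generating series.

Let $\E_b$ be the span of the functions $x^ke^{jx}$ with $k\ge0$, $|j|\le b$ and $j\equiv b \bmod 2$, with coefficients entire in $t$.

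\begin{lemma}\label{lem:exp}
One has $[Q^b]\Omega\in\E_b$.
\end{lemma}
\begin{proof}
We argue by induction on $b\ge2$, and write $f=[Q^b]\mu$. By homogeneity, $\partial_G$ acts on $f$ as $(x\partial_x+2t\partial_t+2-2b)/4$. The coefficients of $Q^b$ in \eqref{eq:sol} for the pairs $(F,G)$ and $(G,G)$ give
$$(\partial_t-b)f\in\E_b,\qquad (2b-2)f-2t(\partial_t-b)f\in\E_b .$$
So $f\in\E_b$, and $[Q^b]\Omega$ lies in $\E_b$ up to a function of $t$. The coefficient of $Q^{b+1}$ for the pair $(F,F)$ gives $\cosh x\cdot[Q^b]\Omega\in\E_{b+1}$. This forces that function to vanish when $b$ is odd.
\end{proof}

\subsection{A linear system}
We now use $\lambda$ as a variable in place of $x$. Write $x=S$, and let $K=\mathcal O-x\lambda$ be the Legendre transform. Then $\partial_\un=-\partial_\lambda$, $S=K_\un$ and $\Psi=-K_F$.

\begin{lemma}\label{lem:lin}
One has $K_{uu'}=K_{\un,u*u'}$ for all $u,u'\in H^*(X_1;\C)$.
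\end{lemma}
\begin{proof}
The difference $L(u,u')$ of the two sides is the left hand side of \eqref{eq:sol} divided by $\lambda_x$. So it vanishes if $u$ and $u'$ are divisors, and also if one of them is $\un$. Associativity gives
$$\partial_{u''}L(u,u')-\partial_uL(u'',u')=\partial_\un\big(L(u,u''*u')-L(u'',u*u')\big).$$
For $(u,u',u'')=(F,G,G)$, this shows that $L(G,P)$ does not depend on $x$. It is then odd in $Q$. If its first non-zero term had order $k$, then $[Q^{k+1}](\lambda_xL(G,P))$ would be a non-zero multiple of $\cosh x$. Since $k+1$ is even, this contradicts Lemma \ref{lem:exp}. The triples $(G,F,F)$ and $(F,G,P)$ give $L(F,P)=0$ and $L(P,P)=0$ in the same way.
\end{proof}

It follows that $S_{uu'}=S_{\un,u*u'}$. Since $S$ has degree $-1/2$, we also have $S_{\un,(U-\lambda)u}=S_{(m-1/2)u}$. Hence, at fixed $\lambda$,
\begin{equation}\label{eq:lin}
\partial_F\Psi=-S_{F*F},\qquad \partial_FS_u=S_{(m-1/2)(U-\lambda)^{-1}(F*u)} .
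\end{equation}

\section{Signs of Welschinger invariants of $X_1$}\label{sec:signs}

\subsection{The threshold}
For $\alpha$ in the closed first quadrant, set $w=\sqrt{1+\alpha^2}$, and
$$\chi=\alpha e^{\alpha^2/2},\qquad \kappa=\log\frac{1+w}{\alpha}-w=\artanh\frac1w-w .$$
The branches are the ones which are real for $\alpha>0$. One has
\begin{equation}\label{eq:gauss}
d\log\chi=-w\kappa\; d\log\kappa,\qquad
w\kappa=\int_0^1\frac{w^2\,d\sigma}{w^2-\sigma^2}-w^2 .
\end{equation}
On the positive real axis, $w\kappa$ decreases from $+\infty$, and vanishes at the Laplace limit $\alpha_c=0.66\ldots$ For $\alpha\in i(1,\infty)$ we have $w=i|w|$ and $\kappa=-i(|w|+\arccot|w|)$. There $|\kappa|>\pi/2$, and $w\kappa$ increases from $0$ to $+\infty$. So for any $\rho>0$, the equation $w\kappa=\rho$ has a unique solution $\alpha_A\in(0,\alpha_c)$ and a unique solution $\alpha_B\in i(1,\infty)$. By \eqref{eq:gauss}, these points are non-degenerate minima of
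$$-\log|\chi|-\rho\log|\kappa|$$
on the two axes. Denote the minimal values by $A(\rho)$ and $B(\rho)$.

\begin{lemma}\label{lem:rho}
On $(0,0.08]$, one has $(A-B)'>1$, and $A-B$ changes sign at a unique point $\rho_*<0.08$.
\end{lemma}
\begin{proof}
We have $A'=-\log\kappa(\alpha_A)$ and $B'=-\log|\kappa(\alpha_B)|$, with $\kappa(\alpha_A)<\rho$ and $|\kappa(\alpha_B)|>\pi/2$. This gives the first claim. At $w=1.18$, one finds $\rho=0.0791\ldots$, $-\log\chi=0.2715\ldots$ and $A=0.4853\ldots$ Hence $A(0^+)<0.28<1/2=B(0^+)$, whereas $A(0.08)>0.48>1/2-0.08\log(\pi/2)>B(0.08)$.
\end{proof}
Numerically, $\rho_*\approx0.0725$.

\subsection{Main result}
\begin{thm}\label{thm:main}
There exists a constant $C$ with the following property. For all $b\ge C$ and $d\ge Cb$, there is an integer $r_0$ such that for all $r,s\ge0$ with $r+2s=2d+b-1$:
\begin{enumerate}
\item $W(d,b;s)>0$ if $r>r_0$;
\item $(-1)^{d+s}\,W(d,b;s)>0$ if $r<r_0$;
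\item if $r\ne r_0$, then
$$C^{-b}\le\frac{|W(d,b;s)|}{b^{\,r+s}\,(d/b)^{b-1}}\le C^{b}.$$
\end{enumerate}
Moreover $r_0/b$ tends to $\rho_*$ as $b$ and $d/b$ tend to infinity.
\end{thm}

\begin{cor}
Let $b\ge C$, $d\ge Cb$ and $r\ne r_0$. Through any generic configuration of $r$ real points and $s$ pairs of conjugate points in $X_1$, there pass at least $C^{-b}b^{r+s}(d/b)^{b-1}$ real rational curves of class $dF+bE$.
\end{cor}

The theorem also shows that the conjecture from \cite{IKS} fails, along every sufficiently steep ray of our cone, for a positive proportion of the values of $s$.

\begin{exa}
Negative signs appear early in \eqref{eq:kepler}. For $x=0$, which corresponds to $r=0$, we have $\log(\chi/\zeta)=-\frac5{12}\zeta^4+\frac{14}{45}\zeta^6+\cdots$. Hence
$$\zeta=\chi+\tfrac5{12}\chi^5-\tfrac{14}{45}\chi^7+\cdots .$$
The coefficients for $b=5$ and $b=7$ already have the sign $(-1)^{(b-1)/2}=(-1)^{d+s}$ of Theorem \ref{thm:main}(2).
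\end{exa}

\section{Degeneration to Kepler's equation}\label{sec:deg}

In this section $t$ is a complex number, and $\e\ne0$ is a small complex number such that $\tau=\e t$ satisfies $|\tau|\le2$. We set $\eta=e^{|\Re t|}$. All bounds are uniform in $t$ and $\e$. We consider in particular the two limits
$$(+)\quad \Re t\to+\infty,\ \ \e=2/t,\qquad\qquad(-)\quad\Re t\to-\infty,\ \ \e=-2/t .$$

\subsection{Complex curves}
Set $g=G+tP$, $e_\pm=(\un\pm g)/2$ and $f_\pm=(F\pm P)/2\e$. At $Q=0$ one has $g*g=\un$, $g*F=P$ and $F*F=0$. Therefore $Ue_\pm=\pm2e_\pm+2\e f_\pm$ and $Uf_\pm=\pm2f_\pm$ at $Q=0$. Moreover
$$me_\pm=-\tfrac12(e_++e_-)\pm\tfrac\tau2(f_+-f_-),\qquad mf_\pm=\pm\tfrac12(f_+-f_-).$$
All operators are written in this basis.

We can write $U=2J+\e N$ as series in $Q^2$, where $J$ is an involution commuting with $N$, and equal to $\pm1$ on $\langle e_\pm,f_\pm\rangle$ at $Q=0$. We call its eigenspaces the \emph{blocks} $+$ and $-$. The projections $e$ and $f$ of $\un$ and $F/\e$ form a basis of each block. In this basis we write
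$$Ne=ne+2\Delta f,\qquad Nf=ke+(n+l)f .$$
We add an index $\pm$ when the block matters. The operator $\varphi=(F*)/\e$ commutes with $U$ and sends $e$ to $f$. So $\varphi=(N-n)/2\Delta$ on each block. Define a new variable $z=Q/\e+O(Q^3)$ by
\begin{equation}\label{eq:z}
z\partial_z\log Q=\Delta_+\Delta_- .
\end{equation}

The substitution $(Q,t)\mapsto(iQ,-t)$ replaces $U$ and $F*$ by their opposites, up to conjugation by the grading involution. It exchanges $\Delta_+$ and $\Delta_-$. Hence, for the same $\e$,
\begin{equation}\label{eq:sym}
Q(iz,-t)=iQ(z,t).
\end{equation}

\begin{lemma}\label{lem:closed}
There is $R>0$ such that $J$ and $N$ are bounded holomorphic functions of $z^2$ for $\eta|z|\le R$. In the limits $(\pm)$, this holds for any $R$. In the limit $(+)$, with $\alpha=e^tz$, the involution $J$ and the block $+$ become constant, and on the block $-$
$$(n,k,l,\Delta)\longrightarrow(-\alpha^2,-2\alpha^2,4\alpha^2,1+\alpha^2).$$
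In the limit $(-)$, the involution $J$ and the block $-$ become constant.
\end{lemma}
\begin{proof}
Write $\varphi+[\varphi,m]=\Xi'+\Xi''$, where $\Xi'$ commutes and $\Xi''$ anticommutes with $J$. Equation \eqref{eq:lax} is equivalent to
$$\partial_FJ=[\Gamma,J],\qquad\partial_FN=\Xi'+[\Gamma,N],$$
where $\Gamma$ anticommutes with $J$ and solves $[\Gamma,2J+\e N]=\e\,\Xi''$. Multiplication by $\Delta_+\Delta_-$ clears the denominators of $\varphi$. So $z^2\partial_{z^2}(J,N)$ is a holomorphic function of $(J,N,\e,\tau)$, including at $\e=0$.

For $\e=0$ we have $\Gamma=0$, and on each block the equation reads
\begin{equation}\label{eq:limit}
\Delta\partial_Fk=k,\qquad\Delta\partial_Fl=\frac{l-\tau k}2,\qquad
\Delta\partial_F\Delta=\frac{\tau l}8,\qquad\Delta\partial_Fn=\frac{\tau k}4 .
\end{equation}
The linear part of the system at $z=0$ has eigenvalues $0$, $1/2$ and $1$ when $\e=0$. For small $\e$, its eigenvalues are therefore smaller than $3/2$ in modulus. By the theorem of Briot and Bouquet, a formal solution is determined by its coefficient of $z^2$, converges, and depends holomorphically on this coefficient and on $(\e,\tau)$.

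It remains to bound this coefficient. The matrix of the intersection form is $\e^{-1}$ times a bounded matrix with bounded inverse. The term of order $Q^2$ of the bilinear form $(Uu,u')$ is a bounded combination of second derivatives of $Q^2V^{-1}\cosh(Vt_3)$. Each derivative along a basis vector costs a factor $O(\e^{-1})$. Hence $[z^2]U=O(\e\eta^2)$. This gives $[z^2]J=O(\e\eta^2)$ and $[z^2]N=O(\eta^2)$, and proves the first claim.

Modulo $F$ and $P$, one has $F*F=Q^2(e^{-2t}e_+-e^{2t}e_-)+O(Q^4)$. So $[z^2]k_\pm=\pm2e^{\mp2t}+O(\e\eta^2)$. In the limit $(+)$, the corresponding solution of \eqref{eq:limit} is the one in the statement. It is entire, so convergence on any disc follows from the continuous dependence of solutions on parameters. The limit $(-)$ follows by symmetry.
\end{proof}

\subsection{Real curves}
The series $\lambda=-2-2Qe^t\sinh x+O(Q^2)$ has a formal critical point near each zero of $\cosh x$. At such a point, $u\mapsto\lambda_u$ is an algebra homomorphism by Lemma \ref{lem:lin}, and it sends the Euler field to $\lambda$. So the critical values of $\lambda$ are the two eigenvalues of $U$ on the block $-$. We write them as $-2+\e(\nu_0\pm2iv)$, where $\nu_0=O(z^2)$ and $v=e^tz+O(z^3)$.

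By \eqref{eq:lax}, the derivative along $F$ of an eigenvalue of $U$ is the corresponding eigenvalue of $F*$. This gives $z\partial_z\log v=\Delta_+$. Together with \eqref{eq:z}, it shows that $v/e^tz$ and $Q/\e z$ are holomorphic, and bounded above and below, on the discs of Lemma \ref{lem:closed}. Define $\nu$ and $\zeta=x+O(Q)$ by
$$\lambda=-2+\e\nu,\qquad\nu=\nu_0-2v\sinh\zeta .$$

\begin{lemma}\label{lem:formal}
As functions of $(z,\zeta)$, both $S-\zeta$ and $\Psi/\e$ are odd formal series of the form
\begin{equation}\label{eq:form}
\sum_{k\ge1}\ \sum_{|j|\le k,\ j\equiv k\,(2)}c_{k,j}(\zeta)\,z^ke^{j\zeta},\qquad c_{k,j}\in\C[\zeta].
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:exp}, we have $[Q^k]\sinh\zeta\in\E_{k+1}$. The series $1+\sinh^2\zeta$ has a double zero at each formal critical point. So the coefficients of its square root $\cosh\zeta$ have no poles. An element of $\E_{k+2}$ which vanishes at all zeros of $\cosh x$ lies in $\cosh x\cdot\E_{k+1}$. By induction, $[Q^k]\cosh\zeta\in\E_{k+1}$.

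Hence $[Q^k]e^{\zeta-x}$ only involves exponents $j\le k$, and $[Q^k]e^{x-\zeta}$ only involves exponents $j\ge-k$. Taking logarithms, we get $[Q^k](\zeta-x)\in\E_k$. Series of this form are stable under inversion and substitution. Oddness follows from that of $\Omega$.
\end{proof}

Set $Z=ze^{t+\zeta}$, and view \eqref{eq:form} as a series in $z^2$ with $Z$ and $\zeta$ fixed. Denote by $S^0$ and $\Psi^0$ the terms of order zero of $S$ and $\Psi$, obtained by keeping only $j=k$. At this order $\mu=1+\e Z/2$ and $\zeta=\log(2(\mu-1)/Q)-t$.

\begin{lemma}\label{lem:lead}
There are convergent series $h_1,h_2,h_3$ in $\mu-1$, independent of $t$, such that
$$S^0=h_1\zeta-h_2t+h_3,\qquad\Psi^0=\int_1^\mu h_1 .$$
They satisfy $h_1=1-(\mu-1)/8+\cdots$, $h_2=(\mu-1)/2+\cdots$, and $h_3(1)=0$.
\end{lemma}
\begin{proof}
The series $S^0$ satisfies $S^0_{uu'}=S^0_{\un,u*u'}$ for the product at $Q=0$. The pairs $(F,F)$, $(F,P)$ and $(P,P)$ show that $S^0$ is affine in $(\log Q,t)$. This gives its form, and Lemma \ref{lem:formal} gives the values of the $h_i$ at $\mu=1$. By homogeneity, the pairs $(G,G)$ and $(F,G)$ give
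$$(\mu^2-1)h_1''+2\mu h_1'+h_1/4=0,\qquad(h_1+h_2)'=\mu h_1'+h_1/2 .$$
The series $h_3$ satisfies the first equation with a convergent right hand side. This is a Legendre equation, whose singularity at $\mu=1$ is regular. So the three series converge. Finally, $\Psi_\lambda=S_F$ gives $\Psi^0$.
\end{proof}

\begin{prop}\label{prop:deg}
Let $R$ be as in Lemma \ref{lem:closed}, and let $R'$ be large.
\begin{enumerate}
\item For small $\e$, the polynomials $c_{k,j}$ have degree at most $1$, and their coefficients are bounded by $C(\eta/R)^{k-|j|}(|e^t|/R')^{|j|}$.
\item In the limit $(+)$, with $\alpha=e^tz$, one has locally uniformly in $(\alpha,\zeta)\in\C^2$
$$e^tQ/\e\to\alpha e^{\alpha^2/2},\qquad S\to\zeta-\alpha\cosh\zeta,\qquad\Psi/\e\to\alpha\cosh\zeta .$$
\item In the limit $(-)$, one has $S\to\zeta$ and $\Psi/\e\to0$, locally uniformly in $(e^{-t}z,\zeta)$.
\end{enumerate}
\end{prop}
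\begin{proof}
Let $p$ be the linear form $p(u)=\e S_u$, and let $Y=(S,\Psi/\e,p)$. By \eqref{eq:lin}, at fixed $\nu$,
\begin{equation}\label{eq:Y}
\partial_FS=p(F/\e),\qquad\partial_F(\Psi/\e)=-p(\varphi F/\e),\qquad
\partial_Fp=p\circ(m-\tfrac12)\,\e(U-\lambda)^{-1}\varphi .
\end{equation}
The operator $\e(U-\lambda)^{-1}$ equals $(N-\nu)^{-1}$ on the block $-$, and is $O(\e)$ on the block $+$. Suppose that $\eta|z|\le R$ and that $|\nu|$ is of order $R'$. After multiplication by $\Delta_+\Delta_-$, the system \eqref{eq:Y} takes the form $z^2\partial_{z^2}Y=\mathcal MY$, where $\mathcal M$ is holomorphic and bounded.

At $z=0$, the operator in the last equation of \eqref{eq:Y} kills $\langle f_+,f_-\rangle$ and takes its values in this plane. So $\mathcal M$ is nilpotent at $z=0$. Consequently, a formal solution in $z^2$ and $\log z$ is determined by its term $Y^0$ of order zero. It equals $HY^0$, where the matrix $H=1+O(z^2)$ is holomorphic and bounded, and depends continuously on $\mathcal M$.

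The term $Y^0$ is given by Lemma \ref{lem:lead}. At order zero, the homogeneity of $S$ and the identity $p(\un)=-\partial_\nu S^0$ give
$$p(e_+)=-\tfrac\e8\big(S^0+4S_F^0+2\nu\partial_\nu S^0\big),\qquad
p(f_+)=\tfrac14h_2,\qquad p(f_++f_-)=-\tfrac12h_1 .$$
Since $\mu-1=-\e\nu/2$ and $|\e t|\le2$, the vector $Y^0$ is affine in $\log(-\nu/e^tz)$ with bounded holomorphic coefficients. Moreover $p$ is $O(\e)$ on the block $+$.

For $|Z|=R'$, the difference $\log(-\nu/e^tz)-\zeta=\log(-\nu/Z)$ is a bounded holomorphic function of $(Z,z^2)$. Hence $S$ and $\Psi/\e$ are affine in $\zeta$, with coefficients which are bounded holomorphic functions of $(Z,z^2)$ for $|Z|=R'$ and $\eta|z|\le R$. Cauchy's inequalities give (1) for $j\ge0$. Oddness gives it for $j<0$.

By (1), it is enough to prove (2) and (3) for $|Z|=R'$. In both limits $p$ vanishes on the block $+$. In the limit $(+)$, Lemma \ref{lem:closed} and \eqref{eq:z} give the limit of $Q$, as well as
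$$\nu=\alpha^2-2\alpha\sinh\zeta,\qquad
\partial_F=\frac1{2(1+\alpha^2)}\Big(\alpha\partial_\alpha+\frac{\alpha-\sinh\zeta}{\cosh\zeta}\,\partial_\zeta\Big).$$
A substitution shows that the limit of \eqref{eq:Y} is solved by
$$S=\zeta-\alpha\cosh\zeta,\quad\frac\Psi\e=\alpha\cosh\zeta,\quad
p(e_-)=\frac{1-\alpha\sinh\zeta}{2\alpha\cosh\zeta},\quad p(f_-)=-\frac{\tanh\zeta}2 .$$
For this verification, note that $\det(N-\nu)=4\alpha^2\cosh^2\zeta$ on the block $-$, and that $p\circ(m-\frac12)$ takes the values $-1/(2\alpha\cosh\zeta)$ on $e_-$ and $0$ on $f_-$. At order zero, this solution has $S^0=\log(-\nu/\alpha)+\nu/2$ and $\Psi^0/\e=-\nu/2$. This agrees with the limit of Lemma \ref{lem:lead}, and (2) follows.

In the limit $(-)$, the block $-$ is constant and $\nu=-ve^\zeta$. The solution is then $S=\zeta-\nu/2$ and $\Psi/\e=-\nu/2$, so the $c_{k,0}$ disappear. For bounded $\zeta$, the sum of the terms with $j\ne0$ is $O(|e^t|/\eta)$ by (1). This proves (3).
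\end{proof}

\begin{cor}\label{cor:crude}
Set $\gamma=\max(\Re t+|\Re x|,-\Re t)$. For small $\e>0$ with $\e|t|\le2$, one has
$$\big|[Q^b]\Psi\big|\le C\e\,\big(C(1+|x|)e^{\gamma}/\e\big)^b .$$
\end{cor}
\begin{proof}
If $|z|e^\gamma\le c/(1+|x|)$ and $|\zeta-x|\le1$, then Proposition \ref{prop:deg}(1) gives $|S-\zeta|\le1/2$ and $|\Psi|\le C\e$. By Rouch\'e's theorem, the equation $S=x$ can be solved for $\zeta$ on this disc in $z$. We conclude by Cauchy's inequality in $Q$.
\end{proof}

\section{Kepler's equation in the complex domain}\label{sec:kepler}

Let $\alpha\ne0$. The critical values of $\zeta\mapsto\zeta-\alpha\cosh\zeta$ are the numbers $\kappa+i\pi k$ for $k$ even, and $-\kappa-i\pi k$ for $k$ odd. Along a path in the $(x,\alpha)$-space, a solution of $x=\zeta-\alpha\cosh\zeta$ satisfies $(1-\alpha\sinh\zeta)d\zeta=dx+\cosh\zeta\,d\alpha$. If $|\zeta|$ is large, then so is $|\cosh\zeta|$, and the speed of $\zeta$ is bounded. Hence solutions can be continued along any path which avoids the critical values.

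A multiple solution for $x=0$ satisfies $\zeta\tanh\zeta=1$. By the partial fraction expansion of $\tanh$, the number $\zeta^2$ is then real. So either $\alpha=\pm\alpha_c$, or $\alpha$ is imaginary with $|\alpha|>\pi/2$. The solution for $x=0$ which vanishes at $\alpha=0$ is therefore holomorphic on the plane slit along the four rays $\pm[\alpha_c,\infty)$ and $\pm i[\pi/2,\infty)$. We call the corresponding germ in $x$ the \emph{principal branch}. By symmetry, we only consider $\alpha$ in the first quadrant.

Near the imaginary axis, we use the coordinates
\begin{equation}\label{eq:coord}
\alpha=ia,\qquad\zeta=-i(\pi/2+\theta),\qquad x=-iy .
\end{equation}
In these coordinates $y=\pi/2+\theta-a\sin\theta$, $\chi=iae^{-a^2/2}$ and $\alpha\cosh\zeta=-ia\sin\theta$.

\begin{lemma}\label{lem:radius}
The principal branch is holomorphic for $|x|<\mathcal R(\alpha)=\min_{k\ne1}|\kappa+i\pi k|$.
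\end{lemma}
\begin{proof}
The disc contains no critical value, unless $\alpha$ lies in the set $\Sigma$ defined by $-3\pi/2<\Im\kappa<-\pi/2$. In that case it contains only $-\kappa-i\pi$.

The map $\alpha\mapsto w$ is a bijection of the open quadrant, and $d\kappa/dw=w^2/(1-w^2)$ has positive imaginary part there. So along the half-line $\Im w=\sigma$, the function $\Im\kappa$ increases from $-\sigma-\arccot\sigma$ to $-\sigma$. This half-line meets $\Sigma$ in an interval, which is non-empty exactly for $0<\sigma<3\pi/2$. Hence $\Sigma$ is connected, and it is adjacent to the points $\alpha=ia$ with $a$ slightly greater than $1$.

At such a point, the principal branch starts at some $\theta\in(-\pi,-\pi/2)$. The function $y$ increases until $\theta=-\arccos(1/a)$, where it equals $|\kappa|$. So the branch is regular at the smaller value $y=\pi-|\kappa|$. Its monodromy around $-\kappa-i\pi$ is thus trivial there, and hence on all of $\Sigma$.
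\end{proof}

\begin{lemma}\label{lem:level}
Let $\alpha$ lie in the open quadrant.
\begin{enumerate}
\item Along a level curve of $|\chi|$, the modulus $|\kappa|$ increases strictly with $\arg\chi$.
\item If $|\alpha|\le1$, then $\mathcal R=|\kappa|$. If $|\chi|\ge0.6$, then $\mathcal R\ge\min(|\kappa|,1.6)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second identity in \eqref{eq:gauss} shows that $\Im(w\kappa)<0$, and the first one then gives (1).

Since $\Im\kappa<0$, only the values $k\ge2$ matter in (2). We have $\Im\kappa\ge-\pi/2-\Im w$. If $|\alpha|\le1$, this is larger than $-\pi$, so $\mathcal R=|\kappa|$. If $\Im\kappa\ge-4.6$, then $|\kappa+i\pi k|>1.6$ for $k\ge2$. Otherwise $\Im w>3$, hence $|\kappa+w|<0.35$ and $\Im w>4.25$. The condition $|\chi|\ge0.6$ gives $\Re w^2\ge-0.03-\log(1+|w|^2)$. Since $|w|^2>18$, this forces $\Re w>2$, and so $\Re\kappa<-1.6$.
\end{proof}

The level sets of $|\chi|=|\alpha|e^{\Re\alpha^2/2}$ in the quadrant are as follows. Above the critical level $e^{-1/2}$, there is one arc, which goes from the real axis to infinity. At or below this level, there is one arc in the unit disc joining the two axes, and one arc going from $i[1,\infty)$ to infinity. Along each of them, in the direction described, $\arg\chi$ increases.

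Given $\rho>0$, we define a contour $\Gamma_\rho$ around the origin, symmetric with respect to both axes. If $\chi(\alpha_A)\le e^{-1/2}$, it is the closed level curve through $\alpha_A$. Otherwise it follows the level arc from $\alpha_A$ to a very large circle, runs along this circle, and comes back along the level arc issued from $\alpha_B$. When $\rho>0.08$, we use here the point $\alpha_B$ of the parameter $0.08$. The contour $\Gamma_\rho$ and its interior lie in the slit plane.

\begin{cor}\label{cor:contour}
On $\Gamma_\rho\setminus\{\pm\alpha_A,\pm\alpha_B\}$, one has $-\log|\chi|-\rho\log\mathcal R<\max(A(\rho),B(\rho))$ if $\rho\le0.08$. On $\Gamma_\rho\setminus\{\pm\alpha_A\}$, the same function is smaller than $A(\rho)$ if $\rho\ge0.08$.
\end{cor}
\begin{proof}
For a parameter at most $0.08$, we have $|w|<0.06$ at $\alpha_B$. Hence $|\chi(\alpha_B)|>0.6$ and $|\kappa(\alpha_B)|<1.6$. If $\chi(\alpha_A)>e^{-1/2}$, then $w>1.1$ and $\kappa<1$ at $\alpha_A$. The first claim now follows from Lemma \ref{lem:level}, and so does the second one when $\Gamma_\rho$ is a level curve. In the remaining case, $A$ increases from $0.08$ to $\rho$. On the arc from $\alpha_B$ and on the large circle, the function is at most $B(0.08)<A(0.08)$.
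\end{proof}

We also need a contour $\Gamma_0$. It follows the curve $\chi\in i\R$ from $\alpha=i$ into the quadrant until $|\chi|=0.7$, then follows the level arc to the real axis, and is completed by symmetry. On $\Gamma_0$, the modulus $|\chi|$ has a non-degenerate minimum $e^{-1/2}$ at $\pm i$, and is larger elsewhere.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Set $\rho=r/b$ and $T=s/b$. We have to estimate
$$I=[Q^bx^rt^s]\Psi=\frac{b\,W(d,b;s)}{r!\,s!}.$$
A large constant $M$ is chosen in Section \ref{sec:large}, and a small constant $\delta$ in Section \ref{sec:small}. The integers $b$ and $d$ are then chosen so that $b$ and $d/b$ are large.

\subsection{The case $\rho\ge M$}\label{sec:large}
Here $o(1)$ refers to $M\to\infty$. Take $\e=1/(\rho+T)$, and let $\mathcal D$ be the polydisc $|x-\rho|\le\rho^{2/3}$, $|t-T|\le(\rho+T)^{2/3}$. On $\mathcal D$ we have $\Re t\ge-\rho^{2/3}-1$. By Proposition \ref{prop:deg}(1), for bounded $Z$ and $\zeta-x$, the terms of \eqref{eq:form} with $j\ne k$ have a sum $O(e^{-\rho})$. So we can solve $S=x$ for $\zeta$ by means of Lemma \ref{lem:lead}. In the variable $y=\e Z(x+4t)/16$, we obtain on any fixed disc
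$$\frac{x+4t}{16}\,e^{x+t}Q=ye^{-y}(1+o(1)),\qquad\frac{x+4t}8\,\Psi=y+o(1).$$
Hence $\Psi$ has a single dominant singularity in $Q$, of square root type, near $y=1$. It follows that on $\mathcal D$
$$[Q^b]\Psi=\e\,b^{-3/2}\big(c_0+o(1)+O(1/b)\big)\Big(\frac{e(\rho+4T)}{16}\Big)^be^{b(x+t+h)} .$$
Here $c_0>0$ is independent of $(x,t)$ and is bounded above and below. The function $h=o(1)$ is holomorphic on $\mathcal D$, and real at real points.

By Cauchy's inequalities, the equations $x_0(1+h_x)=\rho$ and $t_0(1+h_t)=T$ have a real solution near the center of $\mathcal D$. We integrate over $x=x_0e^{i\phi}$, $t=t_0e^{i\phi'}$, with $t_0=0$ if $s=0$. By Corollary \ref{cor:crude}, the region $\gamma\le x_0+t_0-4\log\rho$ is negligible. What remains is a piece contained in the polydisc of half the radii of $\mathcal D$, and its image under $x\mapsto-x$. These two pieces contribute equally.

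On the first piece, $b(x+t+h)-r\log x-s\log t$ differs from its value at $(x_0,t_0)$ by
$$r(e^{i\phi}-1-i\phi)+s(e^{i\phi'}-1-i\phi')+o(r\phi^2+s\phi'^2).$$
The average of the exponential of this expression is $(1+o(1))\,r^rs^se^{-r-s}/(r!\,s!)$, uniformly in $s\ge0$. For $M$ and $b$ large, we conclude that $I>0$, and that $W(d,b;s)=b^{r+s}(\rho+T)^{b-1}e^{O(b)}$. Since $\rho+T$ is comparable with $d/b$, this is the required estimate.

\subsection{Reduction of the case $\rho\le M$}
From now on $T$ is large, and $o(1)$ refers to $b,T\to\infty$. We integrate over $|t|=T$. Let $K_0$ be a large constant, and consider first the arc $\Re t\ge T-K_0$, with $\e=2/t$.

By Proposition \ref{prop:deg}(2), a rescaling of $Q^2$ is a small perturbation of $\alpha^2e^{\alpha^2}$. As a function of $\alpha^2$, the latter has a single zero and a single critical point, both simple. So on any fixed disc, we can change the coordinate $\alpha$ by $o(1)$, keeping it odd, so that exactly
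$$Q=q(t)\chi(\alpha),\qquad q(t)=2t^{-1}e^{-t}(1+o(1)).$$
The number $q(t)$ is determined by matching the critical values. By the Morse lemma, there is a real coordinate $u=(t-T)/\sqrt T+o(1)$ such that $q^{-b}t^{-s}$ is a positive constant times $e^{bu^2/2}$.

Let $G_r(\alpha,u)$ be the coefficient of $x^r$ in $\Psi/\e$ on the perturbed principal branch. The contribution of our arc to $I$ is
\begin{equation}\label{eq:I}
\frac{\Lambda}{(2\pi i)^2}\iint e^{bu^2/2}\,\chi^{-b}\,G_r\,\frac{d\chi}{\chi}\,\omega(u)\,du
=\frac{\Lambda}{(2\pi i)^2\,b}\iint e^{bu^2/2}\,\chi^{-b}\,\partial_\alpha G_r\,d\alpha\,\omega(u)\,du .
\end{equation}
Here $\omega=1+o(1)$ is holomorphic and real for real $u$, and $\Lambda=T^{b-3/2}(e/T)^se^{O(b)}$ is positive. The variable $\alpha$ runs over any of the contours of Section \ref{sec:kepler}.

By Corollary \ref{cor:crude} with $|x|=1$, the arcs $|\Re t|\le T-K_0$ contribute at most $\Lambda(Ce^{-K_0/2})^b$. With an error of the same size, we may let $u$ run over a segment of the imaginary axis in \eqref{eq:I}. All the main terms below are of size $\Lambda e^{O(b)}$, so these errors are negligible for large $K_0$.

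On the remaining arc $\Re t\le K_0-T$, the identity \eqref{eq:sym} leads to an integral of the form \eqref{eq:I}, with the same $\Lambda$ up to a factor of modulus one. By Proposition \ref{prop:deg}(3), the function $\partial_\alpha G_r$ is now $o(1)R^{-r}$ for any fixed $R$. Using $\Gamma_0$, we see that this arc contributes
\begin{equation}\label{eq:far}
o(1)\,\Lambda\,b^{-2}e^{b/2}R^{-r}.
\end{equation}

We shall use two symmetries. Since $S$ and $\Psi$ are odd in $(\alpha,\zeta)$ and $r+b$ is odd, the points $\alpha$ and $-\alpha$ contribute equally to \eqref{eq:I}. For real $u$, both $S$ and $\Psi$ also have real Taylor coefficients. So in the coordinates \eqref{eq:coord}, the functions $y=iS$ and $i\Psi/\e$ are real when $(\theta,a,u)$ is real. They are close to $\pi/2+\theta-a\sin\theta$ and to $a\sin\theta$. Passing to these real functions, and to $\chi/i$, multiplies the integral by
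\begin{equation}\label{eq:sign}
i^{r}\cdot i^{-b}\cdot(-i)=-(-1)^{d+s}.
\end{equation}

\subsection{The case $\delta\le\rho\le M$}\label{sec:mid}
We use $\Gamma_\rho$ in \eqref{eq:I}. By Lemma \ref{lem:radius} and Proposition \ref{prop:deg}(2), the perturbed principal branch is holomorphic and bounded on any disc of radius $\mathcal R(\alpha)-c$, once $T$ is large. By Corollary \ref{cor:contour}, the integral localizes at $u=0$ and $\alpha=\pm\alpha_A$, together with $\alpha=\pm\alpha_B$ if $\rho\le0.08$. The term \eqref{eq:far} is negligible if $R$ is large.

Near each of these points, the branch has a single dominant singularity $\tilde\kappa(\alpha,u)=\kappa+o(1)$, of square root type. So $G_r$ is equivalent to a multiple of $r^{-3/2}\tilde\kappa^{-r}$. The phase $u^2/2-\log|\chi|-\rho\log|\tilde\kappa|$ has a non-degenerate minimum in the real variables $(\alpha,u)$ near $(\alpha_A,0)$, and another one in the real variables $(a,u)$ near $(\alpha_B,0)$. Call the minimal values $\tilde A$ and $\tilde B$. The saddle point method applies at both minima.

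Near $\alpha_A$, the function $\alpha\cosh\zeta$ increases with $\zeta$ at the critical point, and $d\log\chi/d\alpha>0$. So the contribution is positive. Near $\alpha_B$, the function $a\sin\theta$ increases with $\theta$ at the critical point, but $d\log\chi/da=1/a-a<0$. By \eqref{eq:sign}, the contribution has the sign of $(-1)^{d+s}$. Therefore
\begin{equation}\label{eq:two}
\frac{b^{5/2}I}{\Lambda}=(c_A+o(1))\,e^{b\tilde A}+(-1)^{d+s}(c_B+o(1))\,e^{b\tilde B},
\end{equation}
where $c_A$ and $c_B$ are positive continuous functions of $\rho$. We have $\tilde A=A+o(1)$ and $\tilde B=B+o(1)$. The second term is omitted for $\rho>0.08$.

\subsection{The case $\rho\le\delta$}\label{sec:small}
As $\rho$ tends to $0$, the saddle point at $\alpha_B$ degenerates, and a separate argument is needed. We use $\Gamma_0$ and the second expression in \eqref{eq:I}. Outside small neighborhoods of $(\alpha,u)=(\pm i,0)$, the integral is $O(e^{b/2-cb}C^r)$. For small $\delta$, this is negligible with respect to the main term found below.

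For $a=1$, the principal branch of $y=\pi/2+\theta-\sin\theta$ extends to the disc $|y|\le2$ slit along $[\pi/2,2]$. Let $\mathcal C$ be the boundary of its image. On $\mathcal C$ one has $|y|>\pi/2$, except at $\theta=0$. The contour arrives at this point from the direction $e^{-2i\pi/3}$, and leaves in the direction $e^{2i\pi/3}$.

For $(a,u)$ close to $(1,0)$, we write $G_r$ as a Cauchy integral over $\mathcal C$. Up to the factor \eqref{eq:sign}, the integrand becomes
$$e^{b(a^2/2-\log a+u^2/2)}\,y^{-r-1}\,dy\wedge d(i\Psi/\e)\wedge\omega\,du .$$
At fixed $u$, the form $dy\wedge d(i\Psi/\e)$ is close to $\sin\theta\,d\theta\wedge da$. For fixed $\theta$ and small $\rho$, the phase has a non-degenerate saddle point at $(a,u)=(1,0)+O(\rho)$. Integrating first over $a$ and $u$, we find that \eqref{eq:I} is, up to negligible terms,
\begin{equation}\label{eq:J}
-(-1)^{d+s}\,\frac{\Lambda e^{b/2}}{\pi b^2}\,\mathcal J,\qquad
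\mathcal J=\frac1{2\pi i}\oint_{\mathcal C}e^{r\psi(\theta)}\big(g(\theta)+O(1/b)\big)d\theta .
\end{equation}
The functions $\psi$ and $g$ are holomorphic near $\mathcal C$, and are real for real $\theta$ near $0$. They are within $O(\delta)+o(1)$ of $-\log y_0$ and $\sin\theta/(\sqrt2\,y_0)$, where $y_0=\pi/2+\theta-\sin\theta$.

\begin{lemma}\label{lem:corner}
The simple zero of $g$ near $\theta=0$ is a critical point of $\psi$.
\end{lemma}
\begin{proof}
Fix $u$. By \eqref{eq:Y}, we have $dS\wedge d\nu=2p(F/\e)\,d\log Q\wedge d\nu$, and $p$ is holomorphic for large $|Z|$. Hence $dS\wedge d\nu$ vanishes identically along $a=1$. The derivative $\partial_a\nu$ is close to $-2a-2\cos\theta$, which is non-zero near $(\theta,a)=(0,1)$. So at the points of $a=1$, the form $dy$ is a multiple of $d\nu$, with a coefficient close to $\sin\theta/(2+2\cos\theta)$. This coefficient vanishes at a point $\theta_c(u)$.

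Along the curve $(\theta_c(u),1,u)$, the amplitude vanishes, and the phase is stationary in $\theta$ and $a$. At one point of this curve the phase is also stationary in $u$. This point gives a common zero of $g$ and $\psi'$.
\end{proof}

\begin{lemma}\label{lem:J}
If $\delta$ is small and $b$ and $T$ are large, then $\mathcal J\le-c\,(1.7)^{-r}$.
\end{lemma}
\begin{proof}
Suppose first that $r$ exceeds a large constant $r_1$. Near $0$, the function $\psi$ is close to $-\log(\pi/2+\theta^3/6+\cdots)$, so it has two critical points. One of them is real by Lemma \ref{lem:corner}, hence so is the other. By the normal form of Chester, Friedman and Ursell \cite{CFU}, there is an increasing real holomorphic coordinate $\xi$, on a fixed neighborhood of $0$, such that
$$\psi=\psi_0+\sigma^2\xi-\xi^3/3,\qquad g\,d\theta=(\xi-\sigma)k(\xi)\,d\xi .$$
Here $\sigma$ is real and small, and $k$ is bounded, with $k\ge c$ on the real axis.

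Write $(\xi-\sigma)k(\xi)=k(-\sigma)(\xi-\sigma)+(\xi^2-\sigma^2)k_1(\xi)$, and integrate the second term by parts along the path of steepest descent. The part of $\mathcal C$ away from $0$ is exponentially smaller in $r$. With $X=r^{2/3}\sigma^2$, and since $1/b\le1/r$, we obtain
$$e^{-r\psi_0}\mathcal J=k(-\sigma)\,r^{-2/3}\big(\Ai'(X)-\sigma r^{1/3}\Ai(X)\big)+O\big(r^{-4/3}\Ai(X)\big).$$
The function $f=-\Ai'/\Ai$ satisfies $f'=f^2-X$, and $f=\sqrt X+1/4X+O(X^{-5/2})$ at infinity. If $f\le\sqrt X$ at some point, then $f$ would decrease from there on, which is impossible. Hence $f-\sqrt X\ge c/(1+X)$ for all $X\ge0$. So the main term is negative, whatever the sign of $\sigma$, and the relative error is $O(r^{-2/3}+\sigma^2)$. Since $\psi_0$ is close to $-\log(\pi/2)$, the claim follows for $r\ge r_1$.

If $r<r_1$, then $\sqrt2\,\mathcal J$ is close to
$$\frac1{2\pi i}\oint_{\mathcal C}y_0^{-r-1}\sin\theta\,d\theta=[y_0^r]\cot(\theta/2).$$
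The function $f=-\cot(\theta/2)$ is positive at $y_0=0$, and satisfies $df/dy_0=(1+f^2)^2/4$. So all its Taylor coefficients are positive, and the claim follows.
\end{proof}

By Lemma \ref{lem:J}, the term \eqref{eq:J} dominates \eqref{eq:far} with $R=2$. Hence $(-1)^{d+s}I>0$ and $|I|=\Lambda e^{O(b)}$ whenever $\rho\le\delta$.

\subsection{End of the proof}
We may assume that $\delta<\rho_*$. Fix $d$ and $b$, and let $\rho$ vary in $[\delta,0.08]$, so that $dT=-d\rho/2$. Up to a common term, $\tilde A$ and $\tilde B$ are critical values of $-\log|Q|-\rho\log|x|-T\log t$. At both critical points $t=T(1+o(1))$. Hence the derivative of $\tilde A-\tilde B$ with respect to $\rho$ is $(A-B)'+o(1)$.

By Lemma \ref{lem:rho}, the ratio $c_Ae^{b\tilde A}/c_Be^{b\tilde B}$ is multiplied by at least $4$ when $r$ increases by $2$. It is exponentially small at $\rho=\delta$, and exponentially large at $\rho=0.08$. Let $r_0$ be a value of $r$ for which its logarithm is closest to $0$. Then $r_0/b=\rho_*+o(1)$. The ratio is at least $2$ for $r>r_0$, and at most $1/2$ for $r<r_0$. By \eqref{eq:two} and Sections \ref{sec:large} and \ref{sec:small}, this proves (1) and (2).

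For $\rho\le M$ and $r\ne r_0$, we have found that $|I|=\Lambda e^{O(b)}$. Since $r!=b^re^{O(b)}$ and $s!\,\Lambda=b^sT^{b-1}e^{O(b)}$, this gives (3). The case $\rho\ge M$ was treated in Section \ref{sec:large}. \qed

\section{Concluding remarks}\label{sec:concl}

\subsection{The projective plane}
The proof uses the smallness of $b/d$ in an essential way, and we have not made the constant $C$ explicit. For $\C P^2$ and $r\le1$, the sign found by Welschinger \cite{Wel2} is also $(-1)^{d+s}$. This suggests that the same two saddle points govern the case $b=d$. To prove it, one would need a substitute for Lemma \ref{lem:level}, with a transcendental solution of the WDVV equations in place of $\alpha e^{\alpha^2/2}$.

\subsection{The value $r=r_0$}
Theorem \ref{thm:main} shows that at most one Welschinger invariant vanishes in each large class of our cone. It says nothing about the value $r=r_0$, where the two terms of \eqref{eq:two} may almost cancel. Ruling out an exact cancellation seems to require an arithmetic argument.

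\begin{thebibliography}{Wel2}
\bibitem[Al]{Al} G. F. de Almeida, \emph{Open Hurwitz flat F manifolds}, arXiv:2503.09258.
\bibitem[ABL]{ABL} A. Arroyo, E. Brugall\'e, L. L\'opez de Medrano, \emph{Recursive formulas for Welschinger invariants of the projective plane}, Int. Math. Res. Not. (2011), arXiv:0809.1541.
\bibitem[AL]{AL} A. Arsie, P. Lorenzoni, \emph{Superpotentials for F-manifolds and bi-flat F-structures on the orbit spaces of reflection groups}, arXiv:2611.29736.
\bibitem[BB]{BB} A. Basalaev, A. Buryak, \emph{Open Saito theory for $A$ and $D$ singularities}, arXiv:1909.00598.
\bibitem[Br]{Br} E. Brugall\'e, \emph{Floor diagrams relative to a conic, and GW-W invariants of Del Pezzo surfaces}, Adv. Math. 279 (2015), arXiv:1404.5429.
\bibitem[BM]{BM} E. Brugall\'e, G. Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of the G\"okova Geometry-Topology Conference 2008.
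\bibitem[Ch]{Ch} X. Chen, \emph{Steenrod pseudocycles, lifted cobordisms, and Solomon's relations for Welschinger invariants}, Geom. Funct. Anal. 32 (2022).
\bibitem[CZ]{CZ} X. Chen, A. Zinger, \emph{WDVV-type relations for Welschinger's invariants: applications}, arXiv:1809.08938.
\bibitem[CFU]{CFU} C. Chester, B. Friedman, F. Ursell, \emph{An extension of the method of steepest descents}, Proc. Cambridge Philos. Soc. 53 (1957).
\bibitem[DI]{DI} P. Di Francesco, C. Itzykson, \emph{Quantum intersection rings}, in The moduli space of curves, Progr. Math. 129 (1995).
\bibitem[Du]{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620 (1996).
\bibitem[FK]{FK} S. Finashin, V. Kharlamov, \emph{On wall-crossing invariant combinations of Welschinger numbers for rational surfaces with a conic bundle}, arXiv:2610.02445.
\bibitem[FS]{FS} P. Flajolet, R. Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.
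\bibitem[GTX]{GTX} S. Guo, G. Tian, T. Xu, \emph{All-genus large-degree asymptotics for Gromov--Witten invariants of the projective plane}, arXiv:2608.18883.
\bibitem[HS]{HS} A. Horev, J. Solomon, \emph{The open Gromov-Witten-Welschinger theory of blowups of the projective plane}, arXiv:1210.4034.
\bibitem[IKS]{IKS} I. Itenberg, V. Kharlamov, E. Shustin, \emph{Logarithmic equivalence of Welschinger and Gromov-Witten invariants}, Russian Math. Surveys 59 (2004), arXiv:math/0407188.
\bibitem[Wel1]{Wel1} J.-Y. Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005).
\bibitem[Wel2]{Wel2} J.-Y. Welschinger, \emph{Optimalit\'e, congruences et calculs d'invariants des vari\'et\'es symplectiques r\'eelles de dimension quatre}, arXiv:0707.4317.
\end{thebibliography}
\end{document}
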